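\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rf}[1]{\mbox{(\ref{#1})}}
\newcommand{\Lap}{{\hat \Delta}}
\newcommand{\Area}{{\rm Area}}
\begin{document}

\title{A short proof of area minimization among marginally trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Palmer's theorem that a zero mean curvature spherical graph in Lorentz-Minkowski space has least area among the marginally trapped spherical graphs with the same boundary values. The proof rests on the classical Dirichlet Principle for harmonic functions. It also gives the quantitative part of the theorem with the best constant, restoring a factor $1/4$ without which that part is false.
\end{abstract}

The oldest way to show that a minimal surface in Euclidean space minimizes area is to parameterize conformally, so that area becomes Dirichlet energy. A harmonic map $X$ has less energy than a competitor $Y$ with the same boundary values, and the excess is the energy of $Y-X$. In Lorentz-Minkowski space ${\bf R}^4_1$ the energy is indefinite and the excess can have either sign. Indeed, a space-like zero mean curvature surface in ${\bf R}^4_1$ is neither a local minimum nor a local maximum of area.

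A minimizing property reappears if the competitors are marginally trapped, meaning that ${\vec H}\cdot{\vec H}\equiv 0$. Al\'{\i}as and Palmer \cite{AP} proved this at the level of the second variation. Palmer \cite{P} then proved an area inequality for surfaces parameterized over one domain of $S^2$ by a null normal direction, with a remainder involving the first buckling eigenvalue of the domain. His proof represents each surface by a scalar potential, following Blaschke \cite{B}, and expresses the area through the Monge-Amp\`ere operator. It then applies the Lichnerowicz formula, compares the resulting boundary integrals, and establishes a Dirichlet Principle for a fourth order equation, whose positivity comes from the spectrum of $S^2$. Representation formulas of this kind were developed further in \cite{AG}, but we know of no other proof of the theorem.

In this note we show that none of these steps is needed, because the Euclidean argument still works. The two surfaces share a null normal $\xi$, so the derivative of $Y-X$ takes its values in $\xi^\perp$, where the metric is positive semi-definite. The energy of $Y-X$ is therefore non negative, and this is the area inequality. Integrating the same energy by parts gives the remainder.

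Several ingredients are borrowed. The conformality in Lemma \ref{L} is known; see \cite[Lemma 1.1]{P}, \cite{AGM} and, in the language of Laguerre geometry, \cite{MN}. The identity \rf{lap} is the one used in \cite[Lemma 1.2]{P}, here applied to a difference of two surfaces. The variations in Proposition \ref{sharp} come from the representation formula of \cite{B,P}. Everything we use from these sources is proved below.

\section{Main result}

The metric of ${\bf R}^4_1$ is $v\cdot w=v_1w_1+v_2w_2+v_3w_3-v_4w_4$. Let $\nu$ be the position vector of $S^2$ and put $\xi:=(\nu,1)$. The symbols $D$, $\Lap$ and $d\omega$ stand for the gradient, Laplacian and area element of $S^2$, so that $\Lap\xi=-2(\nu,0)$. For maps $V,W$ from a domain of $S^2$ to ${\bf R}^4_1$, we set $\langle dV,dW\rangle:=\sum_i dV(e_i)\cdot dW(e_i)$, where $e_1,e_2$ is an orthonormal frame of $S^2$. We write $\underline V$ for the part tangent to $S^2$ of the projection of $V$ to ${\bf R}^3$.

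Let $\Omega\subset S^2$ be a domain with non empty boundary. As is implicit in the boundary integrals of \cite{P}, $\partial\Omega$ is piecewise smooth and maps are smooth up to $\partial\Omega$. A {\it spherical graph} over $\Omega$ is a space-like immersion $Y:\Omega\rightarrow{\bf R}^4_1$ with $dY\cdot\xi\equiv0$. In other words, the surface is parameterized by the direction of one of its null normals. It is a {\it marginally trapped spherical graph} if, in addition, ${\vec H}_Y\cdot\xi\equiv0$. The first buckling eigenvalue of $\Omega$ is
\begin{equation}
\label{buck}
\beta_1(\Omega):=\inf_{0\ne u\in W^{2,2}_0(\Omega)}\frac{\int_\Omega(\Lap u)^2\:d\omega}{\int_\Omega|Du|^2\:d\omega}\:.
\end{equation}
Here $W^{2,2}_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $W^{2,2}$. It contains every smooth function which vanishes on $\partial\Omega$ together with its gradient.

\begin{theorem}
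\label{T}
Let $X$ be a spherical graph over $\Omega$ with zero mean curvature, and let $Y$ be a marginally trapped spherical graph over $\Omega$ which agrees with $X$ on $\partial\Omega$. Then
$$\Area[X]\le\Area[Y]\:.$$
Moreover,
\begin{equation}
\label{est}
\frac{\beta_1(\Omega)-2}{4}\int_\Omega|{\underline X}-{\underline Y}|^2\:d\omega+\Area[X]\le\Area[Y]\:.
\end{equation}
\end{theorem}
{\it Remark.} This is Theorem 1.1 of \cite{P}, except that the arXiv text states \rf{est} without the factor $1/4$. The factor is present in the area formula \cite[Lemma 1.3]{P} and is lost when that formula is combined with \cite[Lemma 1.5]{P}. Thus \rf{est} is what the argument there proves. Proposition \ref{sharp} shows that our constant is optimal for every $X$, and that the estimate without the factor is false.

\medskip
The proof needs one lemma.

\begin{lemma}
\label{L}
If $Y$ is a marginally trapped spherical graph, then
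$$\Area[Y]=\frac12\int_\Omega\langle dY,dY\rangle\:d\omega\:,$$
and $\Lap Y$ is a multiple of $\xi$ which vanishes where ${\vec H}_Y$ does.
\end{lemma}
{\it Proof.} The hyperplane $\xi^\perp$ is spanned by $\xi$ and the tangent plane of $Y$, and it contains the image of $d\xi$. Hence
\begin{equation}
\label{shape}
d\xi\equiv-dY\circ S\pmod{\xi}\:,
\end{equation}
where $S$ is the shape operator of $Y$ in the direction $\xi$. This operator is self-adjoint for the induced metric and has trace $2{\vec H}_Y\cdot\xi=0$, so $S^2=\lambda^2I$ for some function $\lambda$. The metric of $S^2$ is therefore $d\xi\cdot d\xi=\lambda^2\,dY\cdot dY$. Thus $Y$ is conformal, which gives the area formula and $\Lap Y=2\lambda^{-2}{\vec H}_Y$. Finally, ${\vec H}_Y$ is orthogonal to the null vector $\xi$ in the Lorentzian normal plane, so it is a multiple of $\xi$. {\bf q.e.d.}

\medskip\noindent
{\it Proof of Theorem \ref{T}.} Write $Z:=Y-X=(z,\tau)$, with $z\in{\bf R}^3$. The hypotheses and the lemma give
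$$Z|_{\partial\Omega}=0\:,\qquad dZ\cdot\xi=0\:,\qquad\Lap X=0\:,\qquad\Lap Z=(\Lap\tau)\,\xi\:,$$
where the multiple in the last equation is read off from the fourth component. By Green's formula $\int_\Omega\langle dX,dZ\rangle\:d\omega=0$, so the lemma yields
\begin{equation}
\label{pyth}
\Area[Y]-\Area[X]=\frac12\int_\Omega\langle dZ,dZ\rangle\:d\omega\:.
\end{equation}
The derivatives of $Z$ lie in $\xi^\perp$, and a vector $(v,v\cdot\nu)$ of $\xi^\perp$ has square $|v|^2-(v\cdot\nu)^2\ge0$. This proves the first inequality.

For the second, let $u:=Z\cdot\xi=z\cdot\nu-\tau$. Since $dZ\cdot\xi=0$, we have $du=Z\cdot d\xi$, that is, $Du={\underline Y}-{\underline X}$. In particular $u\in W^{2,2}_0(\Omega)$. The divergence of $dZ\cdot\xi=0$ is $\langle dZ,d\xi\rangle=-\Lap Z\cdot\xi=0$. Hence the divergence of $du=Z\cdot d\xi$ is
\begin{equation}
\label{lap}
\Lap u=Z\cdot\Lap\xi=-2(u+\tau)\:.
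\end{equation}
As $Z$, $u$ and $\tau$ vanish on $\partial\Omega$, Green's formula and \rf{lap} turn \rf{pyth} into
\begin{align}
\Area[Y]-\Area[X]&=-\frac12\int_\Omega Z\cdot\Lap Z\:d\omega=-\frac12\int_\Omega u\,\Lap\tau\:d\omega\nonumber\\
&=-\frac12\int_\Omega\tau\,\Lap u\:d\omega=\frac14\int_\Omega\bigl((\Lap u)^2-2|Du|^2\bigr)\:d\omega\:.\label{id}
\end{align}
Now \rf{est} follows from the definition \rf{buck}. {\bf q.e.d.}

\medskip\noindent
{\it Remark.} The areas are equal only when $Y=X$. Indeed, equality in the first inequality forces $dZ=\xi\,d\tau$, by \rf{pyth}. Exterior differentiation gives $d\xi\wedge d\tau=0$, and so $d\tau=0$ because $d\xi$ is injective. Thus $Z$ is constant, and it vanishes on $\partial\Omega$.

\medskip
The rest of this note is not needed for the theorem. It justifies what was said about the constant.

\begin{prop}
\label{sharp}
For every $X$ as in Theorem \ref{T}, $(\beta_1(\Omega)-2)/4$ is the largest constant for which \rf{est} holds for all admissible $Y$. There are examples with $\beta_1(\Omega)>2$, and for these \rf{est} fails with the constant $\beta_1(\Omega)-2$.
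\end{prop}
{\it Proof.} Given $0\ne\varphi\in C^\infty_c(\Omega)$, let
$$W:=(D\varphi+\varphi\nu,0)-\frac12(\Lap\varphi+2\varphi)\,\xi\:.$$
Then $W\cdot\xi=\varphi$. Since $d(D\varphi+\varphi\nu)=D^2\varphi+\varphi I$, we also have
$$dW\equiv\bigl(D^2\varphi-\tfrac12(\Lap\varphi)I,\,0\bigr)\pmod{\xi}\:,$$
so $dW\cdot\xi=0$ and $\langle dW,d\xi\rangle=0$. For small $\epsilon>0$, the map $Y:=X+\epsilon W$ is therefore a spherical graph which agrees with $X$ near $\partial\Omega$. It satisfies $\langle dY,d\xi\rangle=\langle dX,d\xi\rangle=-\Lap X\cdot\xi=0$.

Equation \rf{shape} holds for any spherical graph, and $S$ is invertible because $d\xi$ is injective modulo $\xi$. Hence
$$0=\langle dY,d\xi\rangle=-{\rm tr}\,(S^{-1})=-\frac{{\rm tr}\,S}{\det S}\:,$$
so ${\vec H}_Y\cdot\xi=0$ and $Y$ is admissible. Applying \rf{id} with $u=\epsilon\varphi$, we find
$$\frac{\Area[Y]-\Area[X]}{\int_\Omega|{\underline X}-{\underline Y}|^2\:d\omega}=\frac14\left(\frac{\int_\Omega(\Lap\varphi)^2\:d\omega}{\int_\Omega|D\varphi|^2\:d\omega}-2\right).$$
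By density, the infimum of the right side over $\varphi$ is $(\beta_1(\Omega)-2)/4$.

For the last assertion, let $\mu_1(\Omega)$ be the first Dirichlet eigenvalue of $\Omega$. In $L^2$ norms,
$$\|D\varphi\|^2\le\|\varphi\|\,\|\Lap\varphi\|\le\mu_1(\Omega)^{-1/2}\|D\varphi\|\,\|\Lap\varphi\|\:,$$
so $\beta_1(\Omega)\ge\mu_1(\Omega)$. A hemisphere has $\mu_1=2$, and any smaller spherical cap has $\mu_1>2$. It suffices to take for $X$ the piece of a catenoid in ${\bf R}^3\times\{0\}$ whose Gauss image is such a cap, chosen with closure missing the two poles. {\bf q.e.d.}

\end{document}
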